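# Steady states for chains of dynamical scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar billiard, for instance a chain of chaotic cells, which contains $N$ freely rotating disks and is open to Maxwellian particle baths. The motion inside is deterministic, and neither the number of particles nor the number of collisions per particle is bounded. Under a geometric condition, called *drainability*, we prove that the system has a steady state out of equilibrium whenever the baths are close enough to each other. This state is the only regular invariant measure, it has finite mean energy and particle number, and it attracts every regular initial distribution. Dispersing chains of any length, with disks not too close to the walls, are drainable if the disks touch the gas through suitable windows. They are also drainable with nearly the whole rims exposed, if the exchange of energy is switched off above an arbitrarily large normal speed.

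## 1. Introduction

A mechanical theory of heat conduction needs, before anything else, a steady state in which the heat flows [1]. In the Lorentz gas with rotating scatterers [2], point particles exchange energy through disks which turn about fixed centres. Eckmann and Young [3] derived temperature and density profiles for chains of such scatterers, assuming among other things that a steady state exists and is unique. Eckmann and Jacquet [4] proved that these chains are controllable, deduced that there is at most one regular steady state, and left existence as an open problem. Further uniqueness results are in [5, 6].

Existence has been proved when randomness acts at or between all collisions with the disks. This is the case for thermostatted scatterers [7] and for stochastic versions of the chain [8]. The closest result is due to Yarmola [9]. It allows arbitrary temperatures, and concerns one disk and a fixed number of particles, each of which returns to a bath after at most one collision with the disk.

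In this paper we prove existence, near equilibrium, when a particle can make arbitrarily many deterministic collisions with any number of disks. We allow the exchange of energy to be restricted to an *active set* of impact points and normal speeds. Theorem 5.3 gives a unique and attracting regular steady state for every drainable system. By corollary 5.4, it applies to every chain of [3, 4] which has no cusps and whose disks are more than half a radius away from the walls, in each of two cases.

1. The collision rule of [3, 4] holds at all speeds, and each disk lies in a fixed sleeve with one short window.
2. The rule holds on all but an arbitrarily small part of each rim, for all normal speeds below an arbitrary $U<\infty$.

In the second case the fraction of collisions which is modified, measured in equilibrium, is as small as one wishes. The holes between cells may also be arbitrarily small. No ergodic property of the closed system with rotating disks is assumed.

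This does not settle the problem of [4] in full. Their chain with entirely exposed disks and $U=\infty$ is not drainable, and large temperature differences are not treated.

Sections 2 and 3 describe the baths and the models. Section 4 studies one block of time in equilibrium. Section 5 joins many blocks out of equilibrium and proves the theorem.

## 2. Heat baths

The system has finitely many openings; a chain has two. The bath at opening $a$ absorbs every particle which reaches it. It injects particles according to a Poisson process of intensity
$$\varrho_a\,\frac{\beta_a}{\pi}\,e^{-\beta_a|v|^2}\,(v\cdot n)_+\;dq\,dv\,dt ,$$
where $n$ is the inward normal. The baths are independent.

We fix reference values $\varrho,\beta>0$ and put
$$\delta=\max_a\big(|\varrho_a-\varrho|+|\beta_a-\beta|\big).$$
*Equilibrium* means $\delta=0$.

## 3. Mechanical models

The table $\Gamma$ is a compact connected planar domain bounded by finitely many $C^3$ arcs. The openings are straight pieces of $\partial\Gamma$. Among the components of $\partial\Gamma$ are the rims of $N$ disks $D_1,\dots,D_N$. We write $\omega_j$ for the velocity of the $j$th rim. The angular positions do not influence the motion and are left out.

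Fix Borel sets $\mathcal S_j\subset\partial D_j\times(0,\infty)$, and call $\mathcal S=\bigcup_j\mathcal S_j$ the *active set*. Particles move freely, do not see each other, and obey the following rules.

1. A particle which reaches an opening is removed.
2. Suppose a particle hits $q\in\partial D_j$ with velocity $-s\,\mathrm e_{\rm n}+u\,\mathrm e_{\rm t}$, where $\mathrm e_{\rm n}$ is the outward normal of the disk and $\mathrm e_{\rm t}$ its tangent. If $(q,s)\in\mathcal S_j$, an *exchange* takes place:
$$v'=s\,\mathrm e_{\rm n}+\omega_j\,\mathrm e_{\rm t},\qquad \omega_j'=u .$$
3. Every other collision is specular and does not affect the disks.

This dynamics is reversible and conserves the energy $\sum|v_i|^2+\sum\omega_j^2$. The choice in [3, 4] is $\mathcal S_j=\partial D_j\times(0,\infty)$.

Write $b=(q,s)$. In an exchange the particle has the *incoming label* $(b,u)$ and the *outgoing label* $(b,\omega_j)$. Labels belong to $\mathcal C=\mathcal S\times\mathbb R$, on which the equilibrium flux is the finite measure $\nu=m\otimes\gamma$, with
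$$m(db)=\varrho\sqrt{\beta/\pi}\;s\,e^{-\beta s^2}dq\,ds,\qquad \gamma(du)=\sqrt{\beta/\pi}\;e^{-\beta u^2}du .$$
For an outgoing label, let $\tau$ be the time until the particle exits or makes its next exchange. Let $\mathcal E\subset\mathcal C$ be the set of outgoing labels for which the exit comes first.

**Definition 3.1.** The system is *drainable* if there are $p>0$ and $C<\infty$ such that:

- **(H1)** $\gamma\{u:(b,u)\in\mathcal E\}\ge p$ for every $b\in\mathcal S$.
- **(H2)** $m\{b\in\mathcal S_j:(b,u)\in\mathcal E,\ (b,u')\in\mathcal E\}\ge p$ for every $j$ and all $u,u'\in\mathbb R$.
- **(H3)** $\nu\{\tau>t\}\le Ct^{-3}$, and almost every trajectory in $\Gamma$ eventually exits or makes an exchange.

These conditions involve only specular trajectories of a single particle.

### 3.1. Geometry of the table

The *ray* $(q,\alpha)$ is the purely specular trajectory which leaves the point $q$ of a rim at angle $\alpha\in[-\frac\pi2,\frac\pi2]$ with the normal. It is *escaping* if it crosses the interior of an opening transversally after finitely many reflections, none of them tangential or at a corner. The escaping rays form an open set.

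Let $\Theta$ be a finite union of closed arcs of the rims. A point $q\in\Theta$ is *clear* if the three rays $(q,0)$ and $(q,\pm\frac\pi2)$ are escaping and do not meet $\Theta$ again. Clear points form an open subset of $\Theta$.

**Lemma 3.2.** *Let $\mathcal S=\Theta\times(0,U)$ with $0<U\le\infty$. If every rim contains an arc of clear points, then (H2) holds. If every point of $\Theta$ is clear, then (H1) holds.*

**Proof.** On a compact set of clear points there is $\eta>0$ such that $(q,s,u)\in\mathcal E$ whenever $|u|/s\notin[\eta,1/\eta]$. The measure $\gamma\{|u|\notin[\eta s,s/\eta]\}$ is bounded below uniformly in $s$, which gives (H1).

For (H2), fix three subintervals of $(0,U)$ so far apart that no interval $[\eta|u|,|u|/\eta]$ meets two of them. For any $u,u'$, one of the three consists of speeds $s$ for which both labels are in $\mathcal E$. ∎

We call $\Gamma$ *dispersing* if all its walls are strictly dispersing, all its corner angles lie in $(0,2\pi)$, and each disk is farther than half its radius from the rest of $\partial\Gamma$. We use two standard facts about such tables.

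- **(B1)** Almost every ray of a dispersing wave front is escaping.
- **(B2)** The length $\ell$ of a specular trajectory from $\partial\Gamma$ to its exit has an exponential tail for the measure $\cos\alpha\,dq\,d\alpha$.

To obtain them, close each opening from outside by two dispersing arcs. The result is a dispersing billiard without cusps. Its map is mixing, satisfies the growth lemma, and has a Young tower with exponential tails [10, 11]. Hence almost every point of an unstable curve has a nonsingular equidistributed orbit, which gives (B1). The exponential large deviation bound for Hölder observables [12], applied to a function supported on the added arcs, gives (B2).

**Proposition 3.3.** *Let $\Gamma$ be dispersing. The following active sets are drainable for all $\varrho,\beta$.*

*(i) $\mathcal S=\Theta\times(0,\infty)$, where $\Theta$ consists of sufficiently short arcs around points $q_j\in\partial D_j$, for almost every $(q_1,\dots,q_N)$.*

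*(ii) $\mathcal S=\Theta_\epsilon\times(0,U)$, for any $\epsilon>0$ and $U<\infty$. Here $\Theta_\epsilon$ is a suitable finite union of closed arcs, independent of $U$, which covers the rims up to length $\epsilon$.*

**Proof.** In polar coordinates $\nu$ is proportional to $|v|^2e^{-\beta|v|^2}d|v|\,\cos\alpha\,d\alpha\,dq$, and $\tau\le\ell/|v|$. Thus
$$\nu\{\tau>t\}\le Ct^{-3}\int\ell^3\cos\alpha\,d\alpha\,dq ,$$
and (H3) follows from (B2).

For fixed $\alpha$, the rays leaving a disk of radius $r$ form a dispersing front. So for almost every $q$ the three rays from $q$ are escaping. After a path of length $l$, the front issued from an element $dq$ has width at least $(l/r)\,dq$. A ray which comes back to the same disk, at a point $q'$, has $l>r$. Hence $|dq'/dq|>1$, and $q'=q$ for only countably many $q$.

By Fubini's theorem, for almost every $(q_1,\dots,q_N)$ the $3N$ rays from these points are escaping, and the finite set $\Sigma$ of their reflection points contains no $q_j$. Short arcs around the $q_j$ then consist of clear points, and lemma 3.2 gives (i).

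For (ii), the points $q\notin\Sigma$ for which $(q,\frac\pi2)$ is escaping form an open set of full length. Choose $\Theta_\epsilon$ inside this set, with each $q_j$ in its interior. The $q_j$ are clear, so (H2) holds.

By compactness there is $c>0$ such that every ray from $\Theta_\epsilon$ with $\alpha$ close to $\frac\pi2$ is escaping, and the cosines of all its angles of reflection exceed $c$. Let $s<U$ and $u>u_0$, with $u_0$ large. The label $(q,s,u)$ then follows such a ray, and all its later normal speeds exceed $cu_0>U$. It therefore belongs to $\mathcal E$, which proves (H1). ∎

**Remark 3.4.** Fully exposed disks with no cutoff are drainable in sufficiently open tables. For example, put disks of radius $r$ in a row, and separate neighbours by two screens with narrow slits at height $r/2$. Let the whole boundary other than the rims consist of openings. Then all nearly normal and nearly tangent rays exit.

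### 3.2. Phase space

A state of the system consists of $\omega\in\mathbb R^N$ and finitely many particles. A measure is *regular* if, for each particle number, it is absolutely continuous with respect to Liouville measure.

It is convenient to follow a particle only from its first exchange to its last. An outgoing label in $\mathcal E$, together with its time, is an *exit*. An outgoing label outside $\mathcal E$, together with its time, is a *flight*. A flight ends in another exchange after time $\tau$.

By reversibility, the incoming labels of particles which come from a bath without a previous exchange form the set
$$\mathcal A=\{(b,u):(b,-u)\in\mathcal E\}.$$
We call these *fresh arrivals*. By Liouville's theorem, the map from the initial to the final label of a flight is a $\nu$-preserving bijection from $\mathcal C\setminus\mathcal E$ to $\mathcal C\setminus\mathcal A$, up to null sets. For the same reason, baths which run at all times produce a Poisson process of fresh arrivals with intensity $h\nu\otimes dt$. Here $h>0$ is the ratio of the Maxwellian of the bath of origin to the reference Maxwellian.

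On an interval of length $T$, the law of the fresh arrivals has a positive density $L$ with respect to their equilibrium law, and
$$\|L-1\|_2^2=\exp\Big(T\int_{\mathcal A}(h-1)^2d\nu\Big)-1\longrightarrow0\qquad(\delta\to0).\tag{1}$$

The *reduced state* $Z_t$ consists of $\omega(t)$ and the flights in progress, with times counted from $t$. It is a Markov process driven by the fresh arrivals. Let $\mu$ be the product of $\gamma^N$ and the Poisson law of intensity $\nu\otimes dt$ on the flights in progress. The mean number of these is $M=\int_{\mathcal C\setminus\mathcal E}\tau\,d\nu<\infty$.

For a time interval $I=(t_0,t_1)$, we define:

- the *in-data* $X=(\omega(t_0),S)$, where $S$ is the set of flights which begin before $t_0$ and end in $I$;
- the *out-data* $Y$, consisting of $\omega(t_1)$ and the flights which begin in $I$ and end after $t_1$;
- the set $\xi$ of fresh arrivals in $I$, and the set $\zeta$ of exits in $I$.

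Flights which pass over the whole of $I$ belong to neither $X$ nor $Y$. In the *equilibrium law* of $(X,\xi)$ or of $(Y,\zeta)$, the components are independent, $\omega$ has law $\gamma^N$, and the point processes are Poisson with intensity $\nu\otimes dt$.

The next lemma is a form of the invariance of the Gibbs measure proved in [3].

**Lemma 3.5.** *If $(X,\xi)$ has its equilibrium law, the evolution in $I$ is almost surely well defined and $(Y,\zeta)$ has its equilibrium law. Time reversal interchanges the two pairs. In particular, $\mu$ is invariant in equilibrium.*

**Proof.** Suppose $S\cup\xi$ has $n$ points, and number them. Their speeds are bounded in terms of the total energy, and the lengths of flights are bounded below. So there are finitely many exchanges.

Fix which particles and disks take part in the first $k$ exchanges. On the corresponding set of data, the evolution is a composition of swaps $(b,u,\omega_j)\mapsto(b,\omega_j,u)$ and of flights. Each of these preserves $\gamma^N\otimes(\nu\otimes dt)^n$. By induction on $k$, simultaneous exchanges have measure zero.

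The full map $(X,\xi)\mapsto(Y,\zeta)$ is injective by reversibility, and it preserves $n$. The two Poisson intensities have the same total mass. Hence the law of $(Y,\zeta)$ is dominated by its equilibrium law. Both are probability measures, so they coincide. ∎

From now on we discard the null set of states from which the evolution is not almost surely defined.

### 3.3. The strategy

A slow particle keeps its memory for an arbitrarily long time, so the Markov semigroup has no spectral gap to perturb. We proceed in three stages.

1. In equilibrium, the maximal correlation between the in-data and the out-data of a block of time is bounded away from $1$, uniformly in the length of the block. The proof uses bath particles as *drivers*, an idea taken from [4].
2. For a long block, a version of this bound survives a small change of the baths.
3. Long flights connect distant blocks. An expansion over the resulting clusters bounds the density of the in-data in $L^2$, uniformly in time. This prevents the accumulation of particles and of energy.

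## 4. One-block analysis

From here on the system is drainable. In this section, constants $c,C$ do not depend on the length of the block.

### 4.1. Drivers

A *driver* is a fresh arrival whose outgoing label is in $\mathcal E$. It changes the velocity of one disk and nothing else in the reduced state. Apply (H2) to the pair $(-u,\omega_j)$. In equilibrium, whatever the value of $\omega_j$,
$$\text{drivers which set disk } j \text{ to a velocity in } du \text{ arrive at rate at least } p\,\gamma(du).\tag{2}$$

**Lemma 4.1.** *Let the baths be arbitrary, and suppose that a probability measure $\pi\ll\mu$ is invariant for the chain $(Z_{nT})_n$, for some $T>0$. Then $\pi$ is equivalent to $\mu$ and is invariant for all times. For every initial law absolutely continuous with respect to $\mu$, the law of $Z_t$ converges to $\pi$ in total variation.*

**Proof.** Suppose the first flight to end does so at $b\in\mathcal S_j$. By (2) and (H1), with positive probability the only earlier fresh arrival is a driver which makes $(b,\omega_j)\in\mathcal E$. The particle then exits. Repeating this, we remove all flights. One more driver for each disk gives $\omega$ a law which charges every set of positive $\gamma^N$-measure.

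Thus the chain is aperiodic and irreducible with respect to $\gamma^N\otimes\delta_\emptyset$. For such a chain, an invariant probability $\pi$ is equivalent to the maximal irreducibility measure, and it attracts $\pi$-almost every point in total variation [13, chapters 10 and 13].

The transition probabilities are equivalent to those of equilibrium, so $\pi\sim\mu$. The image of $\pi$ at any time $t$ is again absolutely continuous and invariant for the chain, hence equals $\pi$. Convergence in continuous time follows because the distance to $\pi$ does not increase. ∎

In the rest of this section $\delta=0$. Let $\Pi_t(\omega,d\omega')$ be the probability of going from the state $(\omega,\emptyset)$ to $(d\omega',\emptyset)$ in time $t$.

**Lemma 4.2.** *One has $\Pi_t(\omega,\cdot)\ge c\gamma^N$ for all $\omega$ and $t\ge1$, and $\gamma^N\Pi_t\ge c\gamma^N$ for all $t\ge0$.*

**Proof.** Sending exactly one driver to each disk gives
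$$\Pi_t(\omega,\cdot)\ge e^{-\nu(\mathcal A)t}(pt)^N\gamma^N .$$
This proves the first claim for bounded $t$. For large $t$, use $\Pi_t\ge\Pi_1\Pi_{t-2}\Pi_1$. By lemma 4.1 with $\pi=\mu$, the mass of $\gamma^N\Pi_{t-2}$ tends to $e^{-M}$.

The second claim follows from the first if $t\ge1$. If $t<1$, use the event that nothing arrives. ∎

### 4.2. Removal of particles

We consider the block $(0,T)$ with the equilibrium law.

**Lemma 4.3.** *For all $T>0$ and all square integrable $f,g$,*
$$\operatorname{Var}f(S)\le C\,\mathbb E|f(S)-g(Y)|^2 .$$

**Proof.** Describe a flight of $S$ by its final label and time, $B=(b,u,t)$. The intensity $\chi$ of $S$ satisfies $\chi\le m\otimes\gamma\otimes dt$ and has mass at most $M$. Let $t(S)$ be the earliest time in $S$, with $t(\emptyset)=T$. Put
$$e(S)=\mathbb E\big[\,|f(S)-g(Y)|^2\mid S\,\big].$$

For $t\le t(S)$, let $Q_{t,S}(\omega,\cdot)$ be the law of $Y$ when the system is started at time $t$ with disk velocities $\omega$ and with only the flights $S$. Before $t(S)$, the system evolves as if $S$ were absent. Lemma 4.2 therefore gives
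$$\operatorname{Law}(Y\mid S)\ge c\,\gamma^NQ_{t,S}\qquad\text{for }t\le t(S).\tag{3}$$

Now add a flight $B=(b,u,t)$ with $b\in\mathcal S_j$ and $t<t(S)$. If the disks have law $\gamma^N$ when it ends, the particle exits with probability at least $p$, by (H1). It leaves disk $j$ with velocity $u$. Let $\gamma^{j,u}$ be $\gamma^N$ with the $j$th factor replaced by $\delta_u$. Then
$$\operatorname{Law}(Y\mid S+B)\ge cp\,\gamma^{j,u}Q_{t,S}.\tag{4}$$

Suppose first that $t\le t(S)-1$. Lemma 4.2 gives $\gamma^{j,u}Q_{t,S}\ge c\gamma^NQ_{t+1,S}$. So both conditional laws dominate a fixed multiple of the probability $\gamma^NQ_{t+1,S}$, and
$$|f(S+B)-f(S)|^2\le Ce(S+B)+Ce(S).$$

If $t(S)-1<t<t(S)$, then (4) gives
$$|f(S+B)-f(S)|^2\le Ce(S+B)+2\int|f(S)-g|^2\,d(\gamma^{j,u}Q_{t,S}).$$
Since $\int\gamma^{j,u}\,\gamma(du)=\gamma^N$, inequality (3) bounds the $\chi$-integral of the last term over these $B$ by $Ce(S)$.

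Let $S^{(k)}$ be $S$ without its $k$ earliest points, and empty if $|S|\le k$. Integrate the two estimates over $B$ and $S$. The Mecke formula for Poisson processes gives
$$\mathbb E|f(S)-f(S^{(1)})|^2\le C\,\mathbb Ee(S).$$
The same formula, applied to $k$ points, gives
$$\mathbb E|f(S^{(k)})-f(S^{(k+1)})|^2\le\frac{M^k}{k!}\,\mathbb E|f(S)-f(S^{(1)})|^2 .$$
Summing the square roots over $k$, we obtain $\mathbb E|f(S)-f(\emptyset)|^2\le C\,\mathbb Ee(S)$. ∎

**Proposition 4.4.** *There is $\kappa_0<1$ such that, for all $T\ge2$ and all square integrable $f,g$,*
$$|\operatorname{Cov}(f(X),g(Y))|\le\kappa_0\|f\|_2\|g\|_2 .$$

**Proof.** Put $\Delta=\mathbb E|f(X)-g(Y)|^2$. We show that $\operatorname{Var}f\le C\Delta$.

For $0<t<1$, let $S_t$ be the flights which begin before $t$ and end in $(t,T)$. Let $R_t$ be those which begin in $(0,t)$ and end after $T$. By lemma 3.5, the variables $\omega(t),S_t,R_t$ are independent and have their equilibrium laws. By the Markov property,
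$$\mathbb E[g(Y)\mid X,\xi_{<t}]=G_t(\omega(t),S_t,R_t)$$
for some function $G_t$. Conditional expectation is a projection, so $\|g-G_t\|_2^2\le\Delta$ and $\mathbb E\operatorname{Var}(g\mid X)\le\Delta$.

Let $\nabla_{a,t}g$ be the change in $g(Y)$ when the point $(a,t)$ is added to $\xi$. The martingale variance formula for Poisson processes [14] reads
$$\mathbb E\operatorname{Var}(g\mid X)=\int_0^T\!\!\int_{\mathcal A}\mathbb E\Big[\big(\mathbb E[\nabla_{a,t}g\mid X,\xi_{<t}]\big)^2\Big]\nu(da)\,dt .$$
Keep only the drivers and use (2). We find a time $t\in(0,1)$ such that
$$p\sum_j\mathbb E\int\big|G_t(\omega^{j,u},S_t,R_t)-G_t(\omega,S_t,R_t)\big|^2\gamma(du)\le\Delta ,$$
where $\omega^{j,u}$ is $\omega=\omega(t)$ with its $j$th entry replaced by $u$.

Let $\bar G(S_t,R_t)$ be the average of $G_t$ over $\omega$. The Efron–Stein inequality gives $\|G_t-\bar G\|_2^2\le C\Delta$, and hence $\|g-\bar G\|_2^2\le C\Delta$.

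The variable $Y$ consists of $R_t$ and the out-data of $(t,T)$. Apply lemma 4.3 to this interval, conditionally on $R_t$. It yields a function $g_1(R_t)$ with $\|g-g_1\|_2^2\le C\Delta$.

By time reversal there is also $f_1$ with $\|f-f_1\|_2^2\le C\Delta$, which depends only on the flights of $S$ that end in $(T-1,T)$. But $R_t$ is determined by $\omega(0)$ and the points of $S\cup\xi$ with times in $(0,1)$. So $f_1$ and $g_1$ are independent, and
$$\operatorname{Var}f_1\le\|f_1-g_1\|_2^2\le C\Delta .$$
Thus $\operatorname{Var}f\le C\Delta$. Taking $g=\mathbb E[f\mid Y]$ gives $\operatorname{Var}\mathbb E[f\mid Y]\le(1-1/C)\operatorname{Var}f$, which proves the proposition. ∎

## 5. Many-block analysis

We first fix some constants, none of which depends on $T$. Choose $\kappa\in(\kappa_0,1)$ and $\theta\in(0,1-\kappa)$. Since $\kappa/(1-\theta)<1$, we can choose $z>0$ small and then $w$ large so that $w^{-2}<\min(1-\kappa,\frac14)$ and
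$$(1+z)\Big(\kappa\big(e^{z/(1-\theta)}-1\big)+w^{-2}\Big)\le z,\qquad(1+z)\,e^{z/(1-\theta)}\le2.\tag{5}$$
For $\epsilon\in(0,\frac14)$ put
$$\kappa_1=\frac{\kappa e^{\epsilon/\theta}}{1-\epsilon},\qquad\epsilon_1=\frac{w^{-2}+e^{\epsilon/\theta}-1}{1-\epsilon}.$$
Choose $\epsilon$ so small that
$$\kappa_1+\epsilon_1\le1,\qquad\epsilon_1\le\tfrac14,\qquad\kappa_0+\epsilon+w^2\big(2\sqrt{2\epsilon}+\epsilon\big)<\kappa.\tag{6}$$

### 5.1. Splitting a block

Block $i$ is the interval $((i-1)T,iT)$. For $i<j$, the *bond* $(i,j)$ carries the flights which begin in block $i$ and end in block $j$. If $j=i+1$, it also carries $\omega(iT)$. After a time translation, a bond of length $d$ takes values in a space $\Omega_d$ with equilibrium law $\lambda_d$.

The in-data $X_i$ are the bonds which end at $i$, and the out-data $Y_i$ are the bonds which begin at $i$. Both take values in $\Omega=\prod_{d\ge1}\Omega_d$ and have the equilibrium law $\Lambda=\bigotimes_d\lambda_d$.

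Let $P(x,dy)$ be the law of $Y_i$ given $X_i=x$, and let $P_0$ be the same kernel in equilibrium. We identify a kernel $K$ with the measure $\Lambda(dx)K(x,dy)$. We write $\|K\|$ for the norm of the bilinear form $\int f(x)g(y)\,dK$ on $L^2(\Lambda)$.

Given a set $G\subset\Omega_1$, call a bond of length $1$ *excited* if its value is outside $G$. Call a longer bond *excited* if it is not empty. Let $\mathcal G\subset\Omega$ be the set of data with no excited bond.

The next lemma combines a splitting in the manner of Nummelin [15] with the converse of Schur's test [16].

**Lemma 5.1.** *For every large $T$, and then all small $\delta$, there are a set $G$, a decomposition $P=P_{\rm stop}+K$ into positive kernels, and a function $\varphi(x,y)>0$ such that:*

1. *$\sum_d\lambda_d(\text{excited})\le\epsilon$.*
2. *$P_{\rm stop}(x,\cdot)\le\Lambda(\cdot\mid\mathcal G)$.*
3. *The first marginal of $\varphi K$ and the second marginal of $K/\varphi$ are at most $\kappa\Lambda$. On $\mathcal G$ they are at most $w^{-2}\Lambda$.*

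**Proof.** The variables $X_1$ and $Y_1$ are functions of $Z_0$ and $Z_T$. By lemma 4.1, the mass of $(P_0-\Lambda\otimes\Lambda)^+$ therefore tends to $0$ as $T\to\infty$. The bonds of length at least $2$ which begin at one block have total intensity at most $T\nu\{\tau>T\}$, which also tends to $0$.

Let $G$ be the set of $x^1\in\Omega_1$ such that both marginal densities of $(P_0-\Lambda\otimes\Lambda)^+$ are at most $\epsilon$ at $(x^1,\emptyset,\emptyset,\dots)$. By Markov's inequality, property 1 holds for large $T$. Then take $\delta$ so small that $\|L-1\|_2\le\epsilon$ in (1).

Define $H=\big(P_0\wedge(\Lambda\otimes\Lambda)\big)1_{\mathcal G}(y)$ and $P_{\rm stop}=P\wedge H$. Property 2 is clear, and
$$K\le K_1+K_2,\qquad K_1=P_0-H,\qquad K_2=(P-P_0)^+ .$$
Since $L$ is independent of $X$,
$$\int|f||g|\,dK_2\le\mathbb E|f(X)(L-1)g(Y)|\le\epsilon\|f\|_2\|g\|_2 .$$

Both marginals of $K_1$ are at most $\Lambda$. On $\mathcal G$ they are at most $2\epsilon\Lambda$, because
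$$K_1\le(P_0-\Lambda\otimes\Lambda)^++1_{\mathcal G^c}(y)\,\Lambda\otimes\Lambda .$$
By the Cauchy–Schwarz inequality, $1_{\mathcal G}(x)K_1$ and $1_{\mathcal G}(y)K_1$ have norm at most $\sqrt{2\epsilon}$. By proposition 4.4, the restriction of $K_1$ to $\mathcal G^c\times\mathcal G^c$ has norm at most $\kappa_0+\Lambda(\mathcal G^c)\le\kappa_0+\epsilon$.

Let $\psi=w$ on $\mathcal G$ and $\psi=1$ elsewhere, and put $\tilde K=\psi(x)\psi(y)K$. The preceding bounds and (6) give $\|\tilde K\|<\kappa$. Hence the series
$$\binom{f_1}{f_2}=\sum_{n\ge0}\kappa^{-n}\begin{pmatrix}0&\tilde K\\ \tilde K^*&0\end{pmatrix}^{n}\binom11$$
converges in $L^2$. Its sum satisfies $f_1,f_2\ge1$, $\tilde Kf_2\le\kappa f_1$ and $\tilde K^*f_1\le\kappa f_2$. Set
$$\varphi(x,y)=\frac{\psi(y)f_2(y)}{\psi(x)f_1(x)} .$$
Both marginals in property 3 are then at most $\kappa\psi^{-2}\Lambda$. ∎

### 5.2. Clusters of blocks

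Start the reduced process at time $0$ with the bond $(0,1)$ distributed according to $\lambda_1(\cdot\mid G)$, and with no other flights. This initial law is absolutely continuous with respect to $\mu$.

**Proposition 5.2.** *For every $n\ge1$, the law of $X_n$ has a density of norm at most $2$ in $L^2(\Lambda)$.*

**Proof.** Let $F\ge0$ be in $L^2(\Lambda)$. We show that $\mathbb EF(X_n)\le2\|F\|_2$. The clusters below resemble the clans of ancestors of [17].

**Step 1: the expansion.** Using additional independent randomness, declare each block *stopped* or not, according to the decomposition $P=P_{\rm stop}+K$. Blocks $i\le0$ count as stopped. No excited bond begins at a stopped block.

Say that $i$ is *linked* to $j>i$ if $j=i+1$ or if the bond $(i,j)$ is excited. Let $W$ be the smallest set which contains $n$, and which contains every non-stopped block linked to a later element of $W$. On the event $W=V$, the following hold.

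- (a) Every block of $V\setminus\{n\}$ is linked to a later block of $V$.
- (b) No block of $V\setminus\{n\}$ is stopped.
- (c) No bond entering $V$ from outside is excited. Moreover, $i$ is stopped whenever $i\notin V$ and $i+1\in V$.

Define the *network* measure $\mathcal N_V^K$ as follows. Each bond entering $V$ from outside is drawn independently from its equilibrium law, conditioned not to be excited. The blocks $i\in V\setminus\{n\}$ are then taken in increasing order, and their out-data $y_i$ are drawn from $K(x_i,dy_i)$. Both marginals of $K$ are absolutely continuous with respect to $\Lambda$. So the same is true of the laws of all $x_i$ and $y_i$, and null sets play no role.

We claim that
$$\mathbb E[F(X_n);\,W=V]\le\int_{\rm(a)}F(x_n)\,d\mathcal N_V^K.\tag{7}$$
Write the left side as an iterated integral over the blocks, and integrate from the last block to the first. By (b) and (c), the blocks of $V\setminus\{n\}$ use the kernel $K$, and the long bonds entering $V$ may be replaced by $\emptyset$. A block $i\notin V$ with $i+1\in V$ uses $P_{\rm stop}$, which we bound by property 2 of lemma 5.1. After the remaining constraints are dropped, the integrand does not depend on the output of any other block, and each such block contributes at most $1$. This proves (7).

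Let $D$ be the number of excited bonds from $V$ to blocks outside $V$ which precede $\max V$. Summing (7) over $V$ and using the Cauchy–Schwarz inequality, we get $\mathbb EF(X_n)\le(\Sigma_+\Sigma_-)^{1/2}$, where
$$\Sigma_+=\sum_V\int_{\rm(a)}\theta^{D}\,d\mathcal N_V^{\varphi K},\qquad\Sigma_-=\sum_V\int_{\rm(a)}\theta^{-D}F(x_n)^2\,d\mathcal N_V^{K/\varphi}.$$
We estimate the first sum forward in time and the second backward in time.

**Step 2: $\Sigma_+\le2$.** Call a network *connected* if its links, read in both directions, connect $V$. Condition (a) implies this. Let $z_k$ be the sum, over $V\subset\mathbb Z$ with $\max V=0$ and $|V|\le k$, of the integral of $\theta^D$ over connected networks. Here the kernel $\varphi K$ is applied at every block, including the last. Thus $z_0=0$.

When block $0$ is removed, the network falls into connected components. No data pass between them, so their joint measure is at most the product of their own network measures. Each component is linked to $0$. Call it *strong* if an excited bond joins it to $0$, and *weak* otherwise.

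A weak component contains block $-1$. So there is at most one, and it contributes at most $z_{k-1}$.

For a strong component, fix its shape and its data, and sum over its translates. List in order the blocks which come after its last block and receive an excited bond from it. Block $0$ must be one of these. If it is the $l$th, the previous $l-1$ lie outside $V$. They add at least $l-1$ to $D$, beyond the value of $D$ for the component itself. A strong component therefore contributes at most
$$z_{k-1}\sum_{l\ge1}\theta^{l-1}=\frac{z_{k-1}}{1-\theta}.$$

The strong components are unordered, so $r$ of them contribute at most the $r$th power of this quantity divided by $r!$. The kernel at block $0$ has mass at most $\kappa$. If there is no strong component, then $x_0\in\mathcal G$ and the mass is at most $w^{-2}$. Hence
$$z_k\le(1+z_{k-1})\Big(\kappa\big(e^{z_{k-1}/(1-\theta)}-1\big)+w^{-2}\Big).$$
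By (5), $z_k\le z$ for all $k$. The same decomposition at block $n$, where no kernel is applied, gives $\Sigma_+\le(1+z)e^{z/(1-\theta)}\le2$.

**Step 3: $\Sigma_-\le2\|F\|_2^2$.** Draw the entering bonds from their unconditioned laws, and keep the indicator that they are not excited. This costs at most a factor $(1-\epsilon)^{-1}$ for each block of $V$.

The resulting network can be generated backward. Write $K/\varphi=\Lambda(dy)\hat K(y,dx)$. Draw $x_n$ from $\Lambda$, and take the other blocks $i\in V$ in decreasing order. The bonds from $i$ into $V$ are already known. Draw the bonds from $i$ to the outside from their equilibrium laws, and then draw $x_i$ from $\hat K(y_i,\cdot)$.

To check this description, give the bonds crossing a fixed time independent equilibrium laws. Treat entering bonds as starting at $-\infty$ and leaving bonds as ending at $+\infty$. Use the forward kernel after that time and the backward kernel before it. By the definition of $\hat K$, the measure does not change when the time is moved across a block.

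Now scan $i=n-1,\dots,1$, and sum at each step over the choices $i\in V$ and $i\notin V$. The bonds drawn from $i$ to the outside contribute a factor of mean at most $e^{\epsilon/\theta}$ to $\theta^{-D}$. The event that one of them is excited accounts for at most $e^{\epsilon/\theta}-1$ of this mean. There are three cases.

- Some bond from $i$ into $V$ is excited. Then $i\in V$ is forced, and the step has weight at most $\kappa_1$.
- No such bond is excited, and $i+1\notin V$. Then $i\notin V$ by (a), and the step has weight $1$.
- No such bond is excited, and $i+1\in V$. The choice $i\notin V$ has weight $1$. If $i\in V$, then either $y_i\in\mathcal G$ or a bond from $i$ to the outside is excited. This choice has weight at most $\epsilon_1$.

We claim that the rest of the scan has total weight at most $(1-\epsilon_1)^{-1}$ after a block of $V$, and at most $1$ after a block outside $V$. This follows by induction on the number of remaining steps, because
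$$\frac{\kappa_1}{1-\epsilon_1}\le1,\qquad1+\frac{\epsilon_1}{1-\epsilon_1}=\frac1{1-\epsilon_1}.$$
Therefore $\Sigma_-\le(1-\epsilon)^{-1}(1-\epsilon_1)^{-1}\|F\|_2^2\le2\|F\|_2^2$. ∎

### 5.3. The steady state

**Theorem 5.3.** *Assume the system to be drainable for the reference values $\varrho,\beta$. There is $\delta_0>0$ such that, for all baths with $\delta<\delta_0$, the system has exactly one regular invariant probability measure. For this measure the mean number of particles and the mean energy are finite. Every regular initial distribution converges to it in total variation.*

**Proof.** **Step 1: the reduced process.** By proposition 5.2, the density of $(X_n,\xi_n)$ with respect to the equilibrium law has $L^2$ norm at most $2\|L\|_2\le3$. By lemma 3.5, the same holds for $(Y_n,\zeta_n)$.

The state $Z_{nT}$ consists of $Y_n$ and of older flights. Such a flight begins in a block $n-d$, with $d\ge1$, and has $\tau>dT$. By (H3), the probability that there is one is at most
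$$3\sum_{d\ge1}\big(T\nu\{\tau>dT\}\big)^{1/2}\le C/T .$$
We take $T$ in lemma 5.1 so large that this is at most $\frac12$. This fixes $\delta_0$.

Regarded as a law on reduced states, $\Lambda$ is at most $e^M\mu$. So the density $f_n$ of $Z_{nT}$ with respect to $\mu$ dominates a nonnegative function of integral at least $\frac12$ and of uniformly bounded $L^2(\mu)$ norm. Hence $\int(f_n\wedge k)\,d\mu\ge\frac14$ for some $k$ and all $n$. By concavity, the same holds for $\bar f_n=\frac1n\sum_{i=1}^nf_i$.

Along a subsequence, $\bar f_n\wedge k$ converges weakly in $L^1(\mu)$ to some $g_k$, for every integer $k$. Then $g=\sup_kg_k$ has integral in $[\frac14,1]$. Let $\mathcal P$ be the evolution of densities over time $T$. For all $k,l$,
$$\mathcal P(\bar f_n\wedge k)\le\bar f_n\wedge l+|\mathcal P\bar f_n-\bar f_n|+(k\,\mathcal P1-l)^+ .$$
The middle term has integral at most $2/n$. Letting $n$, then $l$, then $k$ tend to infinity gives $\mathcal Pg\le g$. Since $\mathcal P$ preserves integrals, $\mathcal Pg=g$.

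Let $\pi$ be the normalization of $g\mu$. Lemma 4.1 applies to it. By convergence in total variation, the $L^2$ bound on $(Y_n,\zeta_n)$ also holds in the stationary process.

**Step 2: the full system.** Run the stationary reduced process for all $t\in\mathbb R$. Attach to each fresh arrival its trajectory from the bath, and to each exit its trajectory to the bath. Add the independent Poisson process of injected particles which never make an exchange. This is a stationary evolution of the full system, in which the injections after time $t$ are independent of the state at time $t$. We denote its law by $\mathbb P$.

The particles in $\Gamma$ which have made no exchange have a phase space density bounded by the sum of the bath Maxwellians. Their mean number and energy are therefore finite.

Every other particle present at time $0$ belongs to $Y_i$ or $\zeta_i$ for some $i\le0$. A flight or exit of duration $\tau$ is present at no more than $1+\tau/T$ of the times $iT$. By (H3), the function $(1+\tau/T)(1+|v|^2)$ is in $L^2(\nu)$. Its sum over the points of $(Y_i,\zeta_i)$ is thus square integrable in equilibrium, and hence integrable under $\mathbb P$. The same is true of $|\omega|^2$.

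By stationarity, the mean particle number and the mean energy are finite. So the law of the full state under $\mathbb P$ is an invariant probability measure on finite configurations.

**Step 3: convergence.** Call a particle *new at time $t$* if it has been or will be injected, and has neither made an exchange nor left by time $t$. Let $\mathcal T_t$ be the $\sigma$-algebra generated by $Z_t$ and these particles. Let $\mathbb Q$ be the law of the evolution from a regular initial distribution.

By (H3) and reversibility, almost every particle in $\Gamma$ is new, in flight, or on its way out after its last exchange. Since $\pi\sim\mu$ and the bath Maxwellians are positive, $\mathbb Q\ll\mathbb P$ on $\mathcal T_0$.

Approximate the density in $L^1$ by one which depends only on $Z_0$ and on the particles that cease to be new before some time $t_0$. For such a density and $t\ge t_0$, the particles new at time $t$ are independent of $Z_t$ and have the same law as under $\mathbb P$. The law of $Z_t$ tends to $\pi$ by lemma 4.1. It follows that the total variation distance between $\mathbb Q$ and $\mathbb P$ on $\mathcal T_t$ tends to $0$.

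Fix $t$. Finitely many particles are on their way out at time $t$. Once they have left, the full state is a $\mathcal T_t$-measurable function, the same under $\mathbb P$ and $\mathbb Q$. So the upper limit of the distance between the two laws of the full state is at most the distance on $\mathcal T_t$. Letting $t\to\infty$ proves convergence.

Regular laws stay regular at finite times. Indeed, the Gibbs measure is invariant in equilibrium by lemma 3.5, and the laws of the injections on a bounded interval are equivalent for all baths. The limit is therefore regular. It is the only regular invariant measure, because it attracts all the others. ∎

Combining the theorem with proposition 3.3 gives the result announced in the introduction.

**Corollary 5.4.** *Let $\Gamma$ be a dispersing table in the sense of section 3.1, for instance a chain of $N$ cells between two baths. Let the active set be as in (i) or (ii) of proposition 3.3. Then the conclusions of theorem 5.3 hold in a neighbourhood of every equilibrium $(\varrho,\beta)$.*

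## 6. Concluding remarks

The proof does not use the linear arrangement of the cells. It applies equally to unequal cells, to two-dimensional arrays and to several baths. The threshold $\delta_0$ depends on the table and on the active set, in particular on $N$ and $U$. We obtain no information on Fourier's law.

For the chain of [4] with fully exposed disks and no cutoff, (H1) fails. A very fast particle which meets a disk of moderate velocity leaves almost along the normal, and some normal rays lead back to a disk. Only very rare drivers can eject it at once.

Conditions (H1) and (H2) enter section 5 only through lemma 4.1 and proposition 4.4. The first needs only qualitative controllability. For that chain, the essential missing ingredient near equilibrium is therefore the correlation bound of proposition 4.4, which concerns the equilibrium dynamics alone.
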